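\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}

\def\A{{\mathcal{A}}}
\def\E{{\mathcal{E}}}
\def\G{{\mathcal{G}}}
\def\L{{\mathcal{L}}}
\def\N{{\mathcal{N}}}
\def\O{{\mathcal{O}}}
\def\U{{\mathcal{U}}}
\def\Q{{\mathbb{Q}}}
\def\ol{\overline}
\def\wt{\widetilde}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Iitaka's conjecture for 3-folds via slopes]{Iitaka's conjecture for 3-folds in positive characteristic via slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\tolerance = 9999

\begin{abstract}
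We give a short proof of the theorem of Ejiri and Zhang that
$$\kappa(X)\ge\kappa(X_{\ol\eta})+\kappa(Z)$$
for every fibration $f:X\to Z$ of a smooth projective 3-fold with smooth geometric generic fiber in characteristic $p>5$. The minimal model program for 3-folds is replaced by an inequality between minimal slopes of direct images.
\end{abstract}

\maketitle

\section{Introduction}

We call a projective morphism of varieties $f:X\to Z$ a {\it fibration} if $f_*\O_X=\O_Z$. Iitaka's conjecture, which was originally stated over the complex numbers, bounds the Kodaira dimension of $X$ from below in terms of the base and the fiber.

\begin{conj}[$C_{n,m}$]
Let $X$ and $Z$ be smooth projective varieties over an algebraically closed field $k$, with $\dim X=n$ and $\dim Z=m$. If $f:X\to Z$ is a fibration with smooth integral geometric generic fiber $X_{\ol\eta}$, then
\begin{equation}\label{eq:iitaka}
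\kappa(X)\ge\kappa(X_{\ol\eta})+\kappa(Z).
\end{equation}
\end{conj}

For characteristic zero we refer to the classical papers \cite{Kaw82,Vie83} and to the proofs recently announced in \cite{Ope26a,FX26}.

In characteristic $p>0$, the inequality can fail if $X_{\ol\eta}$ is singular \cite{CEKZ21}. The case of relative dimension one is due to Chen and Zhang \cite{CZ15}. For $p>5$, Birkar, Chen and Zhang \cite{BCZ18} proved $C_{3,1}$ over $\ol{\mathbb F}_p$, Ejiri \cite{Eji17} treated fibers of general type, and Zhang \cite{Zha19} treated bases of genus at least two. Ejiri and Zhang then settled the remaining cases.

\begin{thm}[{\cite[Theorem 1.2]{EZ18}}]\label{thm:main}
If $k$ has characteristic $p>5$, then $C_{3,m}$ is true for all $m$.
\end{thm}

Their argument starts from a minimal model of $X$. When $\kappa(X_{\ol\eta})=1$ and $Z$ is elliptic, it runs a second minimal model program for an auxiliary dlt pair, and applies adjunction and log abundance on its boundary. The extensions to pairs, to singular fibers and to $p=5$ in \cite{Zha17,Zha20,Xu22} also rest on the minimal model program for 3-folds. See \cite{BWX26,Ope26b} for recent work on the related abundance problem.

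Here we prove Theorem \ref{thm:main} without that program. The cases $m=0,3$ are trivial, and for $m=2$ we quote \cite{CZ15}, as is done in \cite{EZ18}. For $m=1$ we show the following, whose extra hypotheses are automatic when $p>5$ (see \S\ref{ss:surf}).

\begin{thm}\label{thm:c31}
Let $n=3$, $m=1$, and let $p>0$ be arbitrary. Then \eqref{eq:iitaka} holds in each of the following cases:
\begin{itemize}
\item[(0)] $\kappa(X_{\ol\eta})=0$;
\item[(1)] $\kappa(X_{\ol\eta})=1$ and the Iitaka fibration of $X_{\ol\eta}$ has smooth generic fiber;
\item[(2)] $\kappa(X_{\ol\eta})=2$ and the canonical model of $X_{\ol\eta}$ is $F$-pure.
\end{itemize}
\end{thm}

The idea in cases (0) and (1) is as follows. Instead of contracting the divisors in the relative fixed part of $K_X$, we delete them. On the resulting open 3-fold $U$, the direct images $V_l$ of $\omega_{U/Z}^l\otimes\A$, for a suitable line bundle $\A$, are still vector bundles on $Z$. The Frobenius trace gives generically surjective maps
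$$V_l^{\otimes(p-1)}\otimes V_{l+1}\to F_Z^*V_{l+1},$$
so the minimal slope of $V_l$ does not decrease with $l$. If $Z$ is elliptic, we measure slopes by lexicographic refinements of the degree on $\Pic(Z)\otimes\Q$. A line bundle of degree zero which is non-negative for all of them is torsion. This gives case (0) at once, and the same inequality for a quotient of $V_l$ gives case (1).

Combining the trace with multiplication of sections is a method of Patakfalvi \cite{Pat14} and Ejiri \cite{Eji17}. Applying it to summands of least degree on an elliptic curve comes from \cite{Eji17} and \cite[Theorem 3.2]{EZ18}, which are the closest precedents for our argument. The weak positivity of sheaves like $V_l$ is proved in \cite{Eji22}. What we add is the use of the open 3-fold, the monotonicity for refined slopes, and its localization along a base locus (Proposition \ref{prop:torsion}).

Section \ref{s:prelim} contains the quoted results, the construction of $U$ and the slope inequality. The three cases of Theorem \ref{thm:c31} occupy Sections \ref{s:0}, \ref{s:1} and \ref{s:2}.

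\textbf{Notation and Conventions:} Varieties are integral, separated and of finite type over an algebraically closed field $k$ of characteristic $p>0$. From now on $f:X\to Z$ is as in Theorem \ref{thm:c31}, and $\eta$ is the generic point of $Z$. We assume $g(Z)\ge1$, since otherwise there is nothing to prove. A divisor on a variety over $Z$ is {\it vertical} if its support does not dominate $Z$. The absolute Frobenius morphism of a scheme $T$ is denoted by $F_T$, and multiplication by $n>0$ on an elliptic curve by $[n]$.

\section{Preliminaries}\label{s:prelim}

We first list what is taken from the literature, and then set up the slope inequality.

\subsection{Surfaces and elliptic fibrations}\label{ss:surf}
We use the following facts from the theory of surfaces \cite{Bad01}. Let $T$ be a smooth projective surface over an algebraically closed field.
\begin{itemize}
\item If $\kappa(T)=-\infty$, then $T$ is birationally ruled. Otherwise it has a unique minimal model, whose canonical divisor is semi-ample.
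\item If $\kappa(T)=0$, then $\chi(\O_T)\ge0$.
\item If $\kappa(T)=1$, then the generic fiber of the Iitaka fibration has arithmetic genus one, and it is smooth when $p>3$.
\item If $\kappa(T)=2$, then the canonical model $T'$ has only rational double points. When $p>5$ these are $F$-pure \cite{Art77,Fed83}, that is, the trace $F_{T'*}\omega_{T'}\to\omega_{T'}$ is surjective.
\item A pseudo-effective divisor on $T$ has a Zariski decomposition $P+N$ into $\Q$-divisors. Here $P$ is nef, $N$ is effective, and the components of $N$ are orthogonal to $P$ and have negative definite intersection matrix.
\end{itemize}

The morphism from $X_{\ol\eta}$ to its minimal model is defined over $k(Z)$. Indeed, a $(-1)$-curve is a reduced isolated point of the Hilbert scheme. So each contraction is defined over the separable closure of $k(Z)$, and by uniqueness Galois descent applies to the composite. We write $X_\eta\to S$ for the resulting morphism to a smooth surface over $k(Z)$.

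\begin{thm}[{\cite[Theorem 1.2 and \S3.2]{CZ15}}]\label{thm:CZ}
Conjecture $C_{n,n-1}$ holds. If $X'\to Y$ is a fibration of smooth projective varieties whose geometric generic fiber is a smooth curve of genus one, then $\kappa(X',K_{X'/Y})\ge0$.
\end{thm}

\subsection{Finite covers}
Pulling back by a finite surjective morphism of normal projective varieties preserves the Iitaka dimension of a Cartier divisor, since it gives an integral extension of section rings. The following consequence is standard.

\begin{lem}\label{lem:cover}
Let $\pi:Z'\to Z$ be a finite morphism of smooth projective curves, and let $\E\subseteq f_*\omega_X^m$ be a non-zero subsheaf, where $m>0$.
\begin{itemize}
\item[(1)] If $\pi^*\E$ contains a line bundle of positive degree, then $\kappa(X)\ge\kappa(X_{\ol\eta})+1$.
\item[(2)] If $\pi^*\E$ is globally generated, then $\kappa(X)$ is at least the dimension of the image of the rational map on $X_\eta$ defined by $\E_\eta$.
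\end{itemize}
\end{lem}
\begin{proof}
Let $f':X'\to Z'$ be the normalization of $X\times_ZZ'$, and let $L$ be the pullback of $K_X$. Then $\kappa(X)=\kappa(X',L)$ and $\pi^*\E\subseteq f'_*\O_{X'}(mL)$, which gives (2).

In (1), there is an ample divisor $H$ on $Z'$ with $|mL-f'^*H|\ne\emptyset$. Choose $m'$ such that $|m'K_{X_{\ol\eta}}|$ has image of dimension $\kappa(X_{\ol\eta})$. Choose $j$ such that $jH$ is very ample and $(f'_*\O_{X'}(m'L))(jH)$ is globally generated. Then $|m'L+2jf'^*H|$, and hence $|(m'+2jm)L|$, has image of dimension at least $\kappa(X_{\ol\eta})+1$.
\end{proof}

\subsection{Vector bundles on curves}
A {\it slope function} $\mu$ assigns to each non-zero vector bundle on $Z$ an element of a fixed totally ordered $\Q$-vector space. We extend it to coherent sheaves by $\mu(V):=\mu(V/\mathrm{torsion})$ and $\mu(0):=+\infty$, and we require:
\begin{itemize}
\item[(S1)] if $V'\to V\to V''\to0$ is exact, then $\mu(V)\ge\min\{\mu(V'),\mu(V'')\}$;
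\item[(S2)] $\mu(V\otimes W)\ge\mu(V)+\mu(W)$, with equality if $W$ is a line bundle;
\item[(S3)] $\mu(F_Z^*V)=p\mu(V)$.
\end{itemize}
By (S1), we have $\mu(V)\ge\mu(V')$ if there is a generically surjective map $V'\to V$. The first example is the usual asymptotic minimal slope.

\begin{lem}\label{lem:mu0}
The formula
$$\mu_0(V):=\inf\{p^{-e}\deg\L\mid e\ge0,\ \L\in\Pic(Z),\ \Hom(F_Z^{e*}V,\L)\ne0\}$$
defines a real-valued slope function. A vector bundle $V$ with $\mu_0(V)>2g(Z)-1$ is globally generated.
\end{lem}
\begin{proof}
Properties (S1), (S3) and the equality in (S2) follow directly from the definition. Globally generated sheaves have $\mu_0\ge0$, so $\mu_0$ is never $-\infty$. If $\mu_0(V)>2g(Z)-1$, then $H^1(Z,V(-z))^\vee=\Hom(V,\omega_Z(z))=0$ for each closed point $z$, so $V$ is globally generated.

Hence for non-zero bundles $V$ and $W$, the bundle $F_Z^{e*}V$ becomes globally generated after a twist of degree at most $2g(Z)-p^e\mu_0(V)$, and similarly for $W$. It follows that $p^e\mu_0(V\otimes W)\ge p^e(\mu_0(V)+\mu_0(W))-4g(Z)$. Letting $e\to\infty$ gives (S2).
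\end{proof}

For the rest of this subsection $Z$ is elliptic. By Atiyah \cite[Theorem 5]{Ati57}, an indecomposable bundle of degree zero has the form $\L\otimes\U$, where $\L\in\Pic^0(Z)$ and $\U$ is an iterated extension of copies of $\O_Z$. Since $[p]^*$ annihilates $H^1(Z,\O_Z)$, the bundle $[p^e]^*\U$ is trivial for $e\gg0$.

It follows that for every vector bundle $V$, some $[n]^*V$ is a direct sum of line bundles $\L_i$ (cf. \cite[Proposition 2.7]{EZ18}). Indeed, if $V$ has rank $r$, then $[r]^*V$ has a twist of degree zero. Either this twist is of the form $\L\otimes\U$, or it decomposes and we use induction on $r$.

The map $[n]^*$ is bijective on $\Pic(Z)_\Q:=\Pic(Z)\otimes\Q$, as it multiplies degrees by $n^2$ and acts on $\Pic^0(Z)$ by $n$. We call the classes $\lambda_i\in\Pic(Z)_\Q$ with $[n]^*\lambda_i=[\L_i]$ the {\it weights} of $V$. They do not depend on the choices, by the Krull--Schmidt theorem, and $\deg V=\sum_i\deg\lambda_i$. For a $\Q$-linear map $\theta:\Pic(Z)_\Q\to\Q$, put
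$$\mu_\theta(V):=\min_i\,(\deg\lambda_i,\theta(\lambda_i))\in\Q^2,$$
where $\Q^2$ is ordered lexicographically.

\begin{lem}
Each $\mu_\theta$ is a slope function.
\end{lem}
\begin{proof}
Weights add under tensor products and are multiplied by $p$ under $F_Z^*$, which gives (S2) and (S3). A non-zero map of line bundles is an isomorphism or raises the degree. So $\mu_\theta(V)$ is the least value of $(\deg\lambda,\theta(\lambda))$ among the classes $\lambda$ such that some $[n]^*V$ has a non-zero map to a line bundle of class $[n]^*\lambda$. In the situation of (S1), such a map is non-zero on $[n]^*V'$ or factors through $[n]^*V''$.
\end{proof}

We say that a vector bundle is {\it numerically flat} if all its weights have degree zero.

\begin{lem}\label{lem:flat}
Let $\E\ne0$ be numerically flat.
\begin{itemize}
\item[(1)] A generically surjective map from a numerically flat bundle to $\E$ is surjective.
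\item[(2)] For each $\theta$ there is an exact sequence $0\to\E'\to\E\to\L\to0$, with $\L$ a line bundle and $\E'$ numerically flat, such that $\mu_\theta(\E')\ge\mu_\theta(\L)=\mu_\theta(\E)$.
\item[(3)] If $\mu_\theta(\E)\ge0$ for all $\theta$, then some $[n]^*\E$ is trivial.
\end{itemize}
\end{lem}
\begin{proof}
(1) After pulling back, both bundles are sums of line bundles of degree zero. A non-zero maximal minor is a section of a line bundle of degree zero, so it vanishes nowhere.

(2) The indecomposable summands of $\E$ have degree zero, so $\E=\bigoplus_i\L_i\otimes\U_i$ as above. All weights of $\L_i\otimes\U_i$ equal $[\L_i]$. Take the quotient $\L_i$ for which $\theta([\L_i])$ is least.

(3) A non-zero weight would be negative under some $\theta$. So some $[n]^*\E$ is a sum of torsion line bundles, and a further pullback is trivial.
\end{proof}

\subsection{Trace maps}
Let $u:U\to Z$ be a dominant morphism from a smooth variety, not necessarily proper, and put $\omega:=\omega_{U/Z}$. Factor $F_U$ as $U\xrightarrow{\varphi}U\times_{Z,F_Z}Z\xrightarrow{w}U$. Duality for the finite morphism $\varphi$ gives a map $\varphi_*\omega\to w^*\omega$ (see \cite[\S2]{Eji17}). For a line bundle $\N$ on $U$, we twist it by $w^*\N$ and push forward to $Z$. Since $F_Z$ is flat, we get
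\begin{equation}\label{eq:trace}
\Tr:u_*(\omega\otimes\N^p)\to F_Z^*u_*(\omega\otimes\N).
\end{equation}
By the projection formula, for a section $s$ of any line bundle on $U_\eta$ we have
\begin{equation}\label{eq:linear}
\Tr(s^px)=(F_Z^*s)\cdot\Tr(x).
\end{equation}
At $\ol\eta$, \eqref{eq:trace} is the map on global sections induced by the Frobenius trace of $U_{\ol\eta}$.

\begin{lem}\label{lem:fujita}
There is an ample line bundle $\A$ on $S$ such that, for all nef line bundles $\N$ and $\N'$ on $S_{\ol\eta}$, the bundle $\A\otimes\N$ is globally generated and the maps
\begin{align*}
H^0(\A\otimes\N)\otimes H^0(\A\otimes\N')&\to H^0(\A^2\otimes\N\otimes\N'),\\
H^0(\omega_{S_{\ol\eta}}\otimes(\A\otimes\N)^p)&\to H^0(\omega_{S_{\ol\eta}}\otimes\A\otimes\N)
\end{align*}
given by multiplication and by the trace on $S_{\ol\eta}$ are surjective.
\end{lem}
\begin{proof}
By Fujita's theorem \cite{Fuj83}, a coherent sheaf on a projective variety has no higher cohomology after twisting by a fixed high power of an ample line bundle and by any nef line bundle. Apply this to $\O_{S_{\ol\eta}}$ (together with Castelnuovo--Mumford regularity), to the ideal of the diagonal in $S_{\ol\eta}\times S_{\ol\eta}$, and to the kernel of the surjection $F_*\omega_{S_{\ol\eta}}\to\omega_{S_{\ol\eta}}$.
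\end{proof}

\subsection{An open model}
In this subsection and the next, we are in case (0) or (1) of Theorem \ref{thm:c31}. Let $I:S\to B$ be the fibration defined by the semi-ample divisor $K_S$. Its formation commutes with field extensions. So $B=\eta$ in case (0), and $B$ is a smooth curve over $k(Z)$ in case (1). The construction below uses Viehweg's flattening trick \cite[Lemma 7.3]{Vie83}, and $D$ is chosen as in the canonical bundle formula of \cite{FM00}.

\begin{prop}\label{prop:model}
There are a fibration $g:Y\to Z$ with $Y$ smooth and $Y_\eta=B$, a divisor $D$ on $Y$ which is very ample on $B$, an integer $b>0$, and a flat morphism $h:U\to Y$ from a smooth 3-fold, such that:
\begin{itemize}
\item[(1)] $U_\eta$ is the complement of finitely many closed points in $S$, and $h_\eta=I|_{U_\eta}$;
\item[(2)] $Y\setminus h(U)$ has codimension at least two;
\item[(3)] $\omega_{U/Z}^b\cong h^*\O_Y(D)$;
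\item[(4)] for $n\ge0$, $R_n:=g_*\O_Y(nD)$ is a subsheaf of $f_*\omega_{X/Z}^{nb}$ with the same generic stalk, and in particular $\kappa(X)\ge\kappa(Y,D+bg^*K_Z)$;
\item[(5)] if $\dim Y=2$, then $\kappa(Y,D-bK_{Y/Z})\ge0$.
\end{itemize}
These properties persist when $(b,D)$ is replaced by a positive multiple.
\end{prop}
\begin{proof}
If $B=\eta$, put $Y:=Z$ and $X':=X$. Otherwise take a projective model of $B$ over $Z$, and flatten the graph of the rational map from $X$ to this model by blowing up the model \cite{RG71}. Resolve the new base, pull back the flat family, and resolve its total space \cite{CP08,CP09}. In both cases we get a birational morphism $X'\to X$ and fibrations $X'\xrightarrow{h}Y\xrightarrow{g}Z$ of smooth projective varieties, with $Y_\eta=B$. A prime divisor on $X'$ whose image in $Y$ has codimension two is contracted in the flat family, so it is exceptional over $X$.

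Choose $b$ such that $bK_S$ is the pullback of a very ample divisor on $B$, and extend the latter to a divisor $D$ on $Y$. Then
$$bK_{X'/Z}\sim h^*D+E,$$
where $E_\eta$ is effective and its support is the exceptional locus of $X'_\eta\to S$. For each vertical prime divisor $\Gamma\subset Y$, replace $(D,E)$ by $(D+t\Gamma,E-th^*\Gamma)$, where $t\in\Q$ is chosen so that the least coefficient of $E$ along the prime divisors mapping onto $\Gamma$ becomes zero. Only finitely many $t$ are non-zero. We multiply $b$, $D$ and $E$ by a common denominator.

The morphism $X'\setminus\Supp E\to Y$ is now faithfully flat over every point of codimension at most one. So it is faithfully flat over the complement of a closed set of codimension at least two. Let $U$ be the preimage of this complement. Then (1), (2) and (3) hold. The negative part of $E$ is exceptional over $X$, which gives (4).

By (1) and (2) we have $h_*\O_U=\O_Y$. If $\dim Y=2$, then Theorem \ref{thm:CZ} gives a non-zero section of $\omega_{U/Y}^{nb}\cong h^*\O_Y(n(D-bK_{Y/Z}))$ for some $n>0$, and (5) follows.
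\end{proof}

The next lemma makes up for the fact that $h:U\to Y$ need not be proper.

\begin{lem}\label{lem:coh}
Let $v:W\to T$ be a faithfully flat morphism of varieties with geometrically integral generic fiber $W_\xi$. If $\N$ is a line bundle on $W$ with $r:=h^0(W_\xi,\N)<\infty$, then $v_*\N$ is coherent.
\end{lem}
\begin{proof}
The sheaf $v_*\N$ is quasi-coherent and torsion-free. Let $\tau:T'\to T$ be the $r$-fold fiber product of $W$ over $T$. Then $\tau$ is faithfully flat, $T'$ is integral, and $\tau^*v_*\N$ is torsion-free. The evaluation map $\tau^*v_*\N\to\bigoplus_{i=1}^r\mathrm{pr}_i^*\N$ is generically injective, because $r$ general points of the geometric generic fiber impose independent conditions on an $r$-dimensional space of sections. So it is injective, and $\tau^*v_*\N$ is coherent. Coherence descends along $\tau$.
\end{proof}

\subsection{Monotonicity of slopes}
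Put $u:=g\circ h:U\to Z$ and $\omega:=\omega_{U/Z}$. Take $\A$ as in Lemma \ref{lem:fujita}, and extend $\A|_{U_\eta}$ to a line bundle on $U$, again denoted by $\A$. For $l\ge0$ set
$$\G_l:=h_*(\omega^l\otimes\A)\quad\text{and}\quad V_l:=g_*\G_l=u_*(\omega^l\otimes\A).$$
By Proposition \ref{prop:model} (1) and (3),
$$(V_l)_\eta=H^0(S,\omega_S^l\otimes\A)\ne0\quad\text{and}\quad\G_{l+b}\cong\G_l(D).$$

By Lemma \ref{lem:coh}, each $\G_j$ is coherent and torsion-free on $h(U)$. As $D|_B$ is ample, $\G_j|_B$ embeds in a direct sum of copies of $\O_B(cD)$ for some $c>0$. This embedding extends over $h(U)$ if we allow poles along fibers of $g$, and then over $Y$ by Proposition \ref{prop:model} (2). Thus for each $j$ there are integers $c,d>0$ and a divisor $H$ on $Z$ with
\begin{equation}\label{eq:embed}
\G_j\hookrightarrow\O_Y(cD+g^*H)^{\oplus d},\quad\text{and hence}\quad
\bigoplus_{n\ge0}V_{j+nb}\hookrightarrow\bigoplus_{n\ge0}R_{n+c}(H)^{\oplus d}.
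\end{equation}
The second map is linear over the algebra $R:=\bigoplus_{n\ge0}R_n$. In particular, every $V_l$ is a vector bundle.

\begin{thm}\label{thm:mono}
For each $l\ge0$, the composite of multiplication and trace
$$\Phi_l:V_l^{\otimes(p-1)}\otimes V_{l+1}\to u_*\bigl(\omega\otimes(\omega^l\otimes\A)^p\bigr)\to F_Z^*V_{l+1}$$
is generically surjective. Hence $\mu(V_{l+1})\ge\mu(V_l)$ for every slope function $\mu$.
\end{thm}
\begin{proof}
Since $K_S$ is nef, both maps are generically surjective by Lemma \ref{lem:fujita}. Then (S1)--(S3) give $(p-1)\mu(V_l)+\mu(V_{l+1})\le p\mu(V_{l+1})$.
\end{proof}

\section{The case $\kappa(X_{\ol\eta})=0$}\label{s:0}

This case follows immediately from Theorem \ref{thm:mono}.

\begin{proof}[Proof of Theorem \ref{thm:c31}: the case $\kappa(X_{\ol\eta})=0$]
Here $Y=Z$ and $V_b\cong V_0(D)$. So $\mu(\O_Z(D))=\mu(V_b)-\mu(V_0)\ge0$ for every slope function $\mu$. Taking $\mu_0$ gives $\deg D\ge0$. If $Z$ is elliptic and $\deg D=0$, then taking all $\mu_\theta$ gives $D\sim_\Q0$. In every case
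$$\kappa(X)\ge\kappa(Z,D+bK_Z)\ge\kappa(Z)$$
by Proposition \ref{prop:model} (4).
\end{proof}

\section{The case $\kappa(X_{\ol\eta})=1$}\label{s:1}

Now $Y$ is a surface. We deduce the theorem from two propositions. The first uses $\mu_0$, and the second uses the functions $\mu_\theta$.

\begin{prop}\label{prop:psef}
The divisor $D$ is pseudo-effective, and the negative part $N$ of its Zariski decomposition $D=P+N$ is vertical.
\end{prop}
\begin{proof}
By Theorem \ref{thm:mono} and Lemma \ref{lem:mu0}, there is a divisor $H'$ on $Z$ such that $V_l(H')$ is globally generated for all $l$. For $n\gg0$ the sheaf $\G_0(nD)|_B$ is globally generated, so the global sections of $\G_0(nD+g^*H')$ generate it at every point of $B$. Fix a non-zero map $\G_0(g^*H')\to\O_Y(G)$ for some divisor $G$, which exists by \eqref{eq:embed}. Let $C\subset Y$ be a curve dominating $Z$; its generic point lies on $B$. Taking images of sections, we find for all $n\gg0$ a member $\Gamma_n\in|nD+G|$ whose multiplicity along $C$ is bounded independently of $n$. In particular $D$ is pseudo-effective.

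Let $N_i$ be the components of $N$, and let $\Gamma_n'$ be the part of $\Gamma_n$ supported on them. Let $G'$ be the $\Q$-linear combination of the $N_i$ with $G'\cdot N_i=G\cdot N_i$ for all $i$. Then
$$(\Gamma_n'-nN-G')\cdot N_i\le(\Gamma_n-nN-G)\cdot N_i=nP\cdot N_i=0.$$
By negative definiteness, $\Gamma_n'\ge nN+G'$. Letting $n\to\infty$ shows that $C$ is not a component of $N$.
\end{proof}

\begin{prop}\label{prop:torsion}
Suppose that $Z$ is elliptic and that every $R_n$ is numerically flat. Then $\kappa(X)\ge1$.
\end{prop}
\begin{proof}
Among the numerically flat subsheaves $\E\subseteq R_1$ such that $\E_\eta\subseteq H^0(B,D|_B)$ has no base point, choose one of least rank. Then $\E_\eta$ defines a finite morphism on $B$. By Lemmas \ref{lem:flat} (3) and \ref{lem:cover} (2), it suffices to show that $\mu_\theta(\E)\ge0$ for every $\theta$.

Fix $\theta$, write $\mu:=\mu_\theta$, and take
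$$0\to\E'\to\E\to\L\to0,\qquad\mu(\E')\ge\mu(\L)=\mu(\E),$$
as in Lemma \ref{lem:flat} (2). Let $r\ge1$ be the rank of $\E'$. By minimality, $\E'_\eta$ has a base point on $B$. Regard $M:=\bigoplus_{l\ge0}V_l$ as a graded module over $\Sym\E$, with $\E$ in degree $b$. Let $J\subset\Sym\E$ be the ideal generated by $\E'$, and put
$$\ol M:=M/JM,\qquad\wt M:=M/J^{pr}M.$$
The sections in the generic stalk of $(JM)_l$ have a common zero on $S$, whereas $\omega_S^l\otimes\A$ is globally generated. So $\ol M_l$ has positive rank, and $\mu(\ol M_l)$ is finite.

\smallskip
Step 1: We show that
\begin{equation}\label{eq:period}
\mu(\ol M_{l+b})=\mu(\ol M_l)+\mu(\L)\quad\text{for }l\gg0.
\end{equation}
For $n\gg0$, the map $\E\otimes R_n\to R_{n+1}$ is generically surjective by Serre vanishing on $B$, and hence surjective by Lemma \ref{lem:flat} (1). So $R$ is a finite module over the noetherian algebra $\Sym\E$. By \eqref{eq:embed} for $0\le j<b$, so is $M$. Therefore $\ol M$ is a finite graded module over $(\Sym\E)/J=\Sym\L$. The kernel and the cokernel of $\L\otimes\ol M\to\ol M$ are finite modules annihilated by $\L$, so they vanish in large degrees. Thus $\ol M_{l+b}\cong\L\otimes\ol M_l$ for $l\gg0$, which gives \eqref{eq:period}.

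\smallskip
Step 2: We show that $\mu(\wt M_l)\ge\mu(\ol M_l)$ for $l\gg0$. The sheaf $\wt M_l$ has a filtration with graded pieces $(J^iM/J^{i+1}M)_l$, where $0\le i<pr$. The $i$-th piece is a quotient of $\E'^{\otimes i}\otimes\ol M_{l-ib}$. So its slope is at least
$$i\mu(\L)+\mu(\ol M_{l-ib})=\mu(\ol M_l)$$
by \eqref{eq:period}, and (S1) applies.

\smallskip
Step 3: For $l\gg0$, consider the generically surjective map
$$V_l^{\otimes(p-1)}\otimes V_{l+1}\xrightarrow{\Phi_l}F_Z^*V_{l+1}\to F_Z^*(\ol M_{l+1}/\mathrm{torsion}).$$
We claim that it factors through $\wt M_l^{\otimes(p-1)}\otimes\wt M_{l+1}$. The target is torsion-free, so we may check this at $\eta$. Let $s_1,\dots,s_r$ be a basis of $\E'_\eta$. Then $J^{pr}_\eta\subseteq(s_1^p,\dots,s_r^p)$. So if one of the $p$ factors lies in $J^{pr}M$, their product has the form $\sum_is_i^px_i$ with $x_i\in H^0(S,\omega_S\otimes(\omega_S^{l-b}\otimes\A)^p)$. By \eqref{eq:linear} its trace is $\sum_i(F_Z^*s_i)\Tr(x_i)$, which lies in $F_Z^*(JM)_{l+1}$. This proves the claim.

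Together with Step 2, the claim gives
$$p\mu(\ol M_{l+1})\ge(p-1)\mu(\wt M_l)+\mu(\wt M_{l+1})\ge(p-1)\mu(\ol M_l)+\mu(\ol M_{l+1}).$$
So $\mu(\ol M_{l+1})\ge\mu(\ol M_l)$ for $l\gg0$. By \eqref{eq:period}, $\mu(\E)=\mu(\L)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:c31}: the case $\kappa(X_{\ol\eta})=1$]
Suppose first that $g(Z)\ge2$. Since $D|_B$ is ample, $D+tg^*K_Z$ is big for $t\gg0$. Since $D$ is pseudo-effective, it is then big for every $t>0$. So $\kappa(X)\ge2$ by Proposition \ref{prop:model} (4).

Now let $Z$ be elliptic. We must show that $\kappa(X)\ge1$. By Proposition \ref{prop:model} (4) and (5), $\kappa(X)\ge\kappa(Y,D)\ge\kappa(Y)$, so we may assume that $\kappa(Y)\le0$. Then $\chi(\O_Y)\ge0$. For $\kappa(Y)=0$ this was recalled in \S\ref{ss:surf}. For $\kappa(Y)=-\infty$, the surface $Y$ is birationally ruled over $Z$, because $g$ contracts all rational curves, and so $\chi(\O_Y)=0$.

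Write $D=P+N$ as in Proposition \ref{prop:psef}. As $P$ is nef, Proposition \ref{prop:model} (5) gives $bP\cdot K_Y\le P\cdot D=P^2$. Let $n>0$ be sufficiently divisible. Since $N$ is vertical, $g_*\O_Y(nP)$ is a subsheaf of $R_n$ of full rank, and $R^1g_*\O_Y(nP)$ is a torsion sheaf. The Riemann--Roch theorem on $Z$ and on $Y$ therefore gives
$$\deg R_n\ge\deg g_*\O_Y(nP)\ge\chi(Y,\O_Y(nP))=\chi(\O_Y)+\frac n2\,(nP^2-P\cdot K_Y)\ge0.$$
Replacing $(b,D)$ by a multiple, we may assume that $\deg R_n\ge0$ for all $n$.

If some $R_n$ has a weight of positive degree, then we are done by Lemma \ref{lem:cover} (1). Otherwise every $R_n$ is numerically flat, and Proposition \ref{prop:torsion} applies.
\end{proof}

\section{The case $\kappa(X_{\ol\eta})=2$}\label{s:2}

This case is due to Ejiri \cite{Eji17}, and is quoted in \cite{EZ18}. With slope functions, his use of the trace takes only a few lines, so we include it.

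\begin{proof}[Proof of Theorem \ref{thm:c31}: the case $\kappa(X_{\ol\eta})=2$]
Let $T$ be the canonical model of $X_{\ol\eta}$, and put $W_l:=f_*\omega_{X/Z}^l$. Then $(W_l)_{\ol\eta}=H^0(T,\omega_T^l)$. This identification is compatible with traces, as one checks on a common smooth open set. Since $T$ is $F$-pure and $\omega_T$ is ample, Serre vanishing shows that
$$\Tr:W_{pl+1}\to F_Z^*W_{l+1}$$
is generically surjective for all $l$ greater than or equal to some $l_0$. Fix $m>\max\{l_0,2\}$ prime to $p$, such that $\omega_T^m$ is very ample and its section ring is generated in degree one. Write $p^e=1+cm$ with $e,c>0$, so that $m(p^e-c)=p^e(m-1)+1$. Multiplication followed by $e$ traces gives a generically surjective map
$$W_m^{\otimes(p^e-c)}\to W_{p^e(m-1)+1}\to F_Z^{e*}W_m.$$
Hence $(p^e-c)\mu(W_m)\le p^e\mu(W_m)$, that is, $\mu(W_m)\ge0$ for every slope function $\mu$.

If $g(Z)\ge2$, then for a closed point $z\in Z$ we have
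$$\mu_0\bigl((f_*\omega_X^m)(-z)\bigr)\ge m(2g(Z)-2)-1>2g(Z)-1.$$
So $f_*\omega_X^m$ contains $\O_Z(z)$ by Lemma \ref{lem:mu0}, and $\kappa(X)=3$ by Lemma \ref{lem:cover} (1).

Let $Z$ be elliptic. If $W_m$ has a weight of positive degree, then Lemma \ref{lem:cover} (1) applies again. Otherwise $W_m$ is numerically flat, and some $[n]^*W_m$ is trivial by Lemma \ref{lem:flat} (3). Then $\kappa(X)\ge2$ by Lemma \ref{lem:cover} (2). This finishes the proof of Theorem \ref{thm:c31}, and hence of Theorem \ref{thm:main}.
\end{proof}

\end{document}
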